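# On the Ext groups between Weyl modules whose highest weights differ by a root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulkarni computed the integral Ext groups between Weyl modules for $\mathrm{GL}_n$ whose highest weights differ by a root, and suggested that his formula holds for all split reductive groups. We determine these groups for all classical groups at all odd primes, with no condition on the weights. The formula can fail at every odd prime. The modular dimensions obey a Fibonacci recursion, and even the Hom space can have dimension exponential in the rank. We also prove the formula in every type, at good primes, when the weights are far enough from the walls.

## INTRODUCTION

Let $G$ be a split reductive group over $\mathbf Z$, and let $K_\lambda$ be the Weyl module of highest weight $\lambda$. Throughout, $\lambda$ and $\mu=\lambda+\alpha$ are dominant, $\alpha$ is a positive root, and
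$$N=\langle\lambda+\rho,\alpha^\vee\rangle+1.$$
For $\mathrm{GL}_n$, [Kulkarni, Theorem 2.1] states that
$$\operatorname{Ext}^1(K_\lambda,K_\mu)\simeq\mathbf Z/N,\qquad \operatorname{Ext}^k(K_\lambda,K_\mu)=0\quad(k\ne1).\tag{$*$}$$
That paper asks whether $(*)$ holds in every type. Our results are as follows.

(1) Theorem 2.1 determines the $p$-part of every $\operatorname{Ext}^k(K_\lambda,K_\mu)$ in types $B$, $C$ and $D$, for all odd $p$ and all $\lambda$ and $\alpha$. The answer is the cohomology of an explicit complex read off from $\mu+\rho$.

(2) Corollary 2.2 gives the number of cyclic summands of each of these groups and the dimension of each modular Ext group. It also decides exactly when $(*)$ holds at $p$. For $\mathrm{Sp}_{6k+2}$ in any odd characteristic, the dimension of $\operatorname{Hom}(K_\lambda,K_\mu)$ can be the $(2k+1)$-st Fibonacci number.

(3) Theorem 2.3 proves $(*)$ at every good prime, in every type, provided each coordinate of $\mu$ is at least the corresponding coefficient of $\alpha$.

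The closest earlier results outside type $A$ are the following. [Andersen] treats neighboring Weyl modules, which requires regular weights and hence $p$ at least the Coxeter number. [AK] computes the alternating product of the orders of the Ext groups for arbitrary weights, but not the individual groups. Homomorphisms attached to a root are constructed in [Franklin], and related composition factors are studied in [Jantzen2].

That $(*)$ needs some correction can already be seen from a familiar example. If $G$ is simply laced and $\theta$ is the highest root, then $\operatorname{Ext}^1(K_0,K_\theta)$ is the weight lattice modulo the root lattice, whereas $N$ is the Coxeter number. The large groups found here are a different phenomenon, and the alternating product does not detect them.

Later integral calculations for $\mathrm{GL}_n$, such as [MS] and [Metzaki], concern special shapes. Large Hom spaces for $\mathrm{GL}_n$, between weights further apart, were found in [Dodge] and [Lyle]. A characteristic zero relative of our smallest example is the $D_4$ example for generalized Verma modules in [Irving].

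The proof of Theorem 2.1 passes to the Levi subgroup $\mathrm{GL}_n$ by the Casimir calculation of [Kostant]. It then removes a few rows at a time, using the functors and Hecke operators of [CR, 7.5]. Kulkarni's theorem is an input. The proof of Theorem 2.3 adapts the rank one arguments of [Broer] and [Thomsen].

We do not settle the prime $2$ in types $B$, $C$, $D$, or the exceptional groups outside the range of Theorem 2.3.

## 1. BACKGROUND AND NOTATION

Fix a prime $p$, assumed odd except in Theorem 2.3. We work over $A=\mathbf Z_p$, so our Ext groups are the $p$-parts of the integral ones. General facts are taken from [Jantzen1, I.4, I.6, II.4–6, II.B].

The complex $\operatorname{RHom}(K_\lambda,K_\nu)$ vanishes unless $\lambda\le\nu$, and it equals $A$ if $\lambda=\nu$. If $P=LU$ contains the positive Borel subgroup, Kempf's theorem gives
$$\operatorname{RHom}_G(K_\lambda,M)\simeq\operatorname{RHom}_L\big(K^L_\lambda,\,C^\bullet(U,M)\big),\tag{1}$$
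where $C^\bullet$ is the normalized Hochschild complex. Only the part of $C^\bullet$ on which the center of $L$ acts through $\lambda$ contributes.

**Beads.** For $\mathrm{GL}_n$ we write $K(x)$ for $K_\lambda$, where $x_i=\lambda_i+n-i+\text{const}$ and the constant is a fixed element of $\frac12\mathbf Z$. We regard $x_1>\dots>x_n$ as the positions of $n$ beads. By linkage, $\operatorname{RHom}(K(x),K(y))=0$ unless $x$ and $y$ have the same multiset of residues mod $p$.

Let $W$ be the natural module, and put $E=W^*\otimes-$ and $F=W\otimes-$. The natural operator
$$X:\ e_b^*\otimes m\mapsto\sum_a e_a^*\otimes E_{ab}m+\text{const}\cdot e_b^*\otimes m$$
acts on the Weyl factor $K(x-e_i)$ of $EK(x)$ by $x_i$. Its generalized eigenspaces mod $p$ give $E=\bigoplus E_a$. Thus $E_a$ moves a bead down one step from a position of residue $a$. Its left adjoint $F_a$ is the summand of $F$ that moves a bead up into such a position.

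On $E^2$ let $X_1$ and $X_2$ be the inner and outer copies of $X$, and let $s$ be the flip of the two factors $W^*$. Then $sX_1=X_2s+1$. The operator $\varphi=s(X_1-X_2)-1$ satisfies
$$\varphi X_1=X_2\varphi,\qquad\varphi X_2=X_1\varphi,\qquad\varphi^2=1-(X_1-X_2)^2.$$
The operator $\sigma=X_1+X_2-1$ commutes with $s$.

**Windows.** Let $\Gamma$ be a set of one or two residues. Join each position $c$ with residue in $\Gamma$ to $c-1$, and call the connected components *windows*. For $a\in\Gamma$, the functors $E_a$ and $F_a$ move beads only inside windows.

For $\Gamma=\{0,1\}$ the windows are the sets $\{c+1,c,c-1\}$ with $c\equiv0$. We display their contents from the top down, writing $\bullet$ for a bead and $\circ$ for a gap. If $\Gamma$ does not consist of two adjacent residues, each window has at most two positions.

In each argument, all weights will have the same number of beads in any given window. Write $x=(x',w)$, where $w$ is the content of the lowest nonempty window, called the *last window*. Suppose it has $m$ beads. The *degree* of $x$ is the sum of their positions. We write $E_aw$ and $F_aw$ for the result of a move, or $0$ if the move is impossible. A module is *$w$-pure* if it has a Weyl filtration whose factors all have last window $w$.

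Put $L'=\mathrm{GL}_{n-m}\times\mathrm{GL}_m$ and $W=W'\oplus W''$. Let $J=\bigoplus_dJ_d$ be the functor of coinvariants under the opposite unipotent radical, graded by degree. It is right exact, it is exact over $\mathbf Q_p$, and it sends $K(x)$ to the free module $K(x')\boxtimes K(w)$. Hence it is exact on modules with Weyl filtrations.

Such a module has a canonical filtration by degree, with the factors of smallest degree at the bottom. Suppose the Weyl factors of $M_1$ have degree $\le d$ and those of $M_2$ have degree $\ge d$. Discard the factors of degree $\ne d$, which contribute nothing, and apply (1). This gives
$$\operatorname{RHom}(M_1,M_2)\simeq\operatorname{RHom}_{L'}(J_dM_1,J_dM_2).\tag{2}$$

The subspaces $W'^*\subset W^*$ and $W''\subset W$ are stable under the opposite parabolic. So $JEM$ and $JFM$ lie in natural right exact sequences. Over $\mathbf Q_p$, Pieri's rule shows that these sequences commute with $X$. It also shows that injectivity on the left fails only for moves across the upper edge of the last window. All the modules are torsion free. Therefore, for $a\in\Gamma$ and $M$ with a Weyl filtration, we have exact sequences
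$$0\to E'_aJM\to JE_aM\to E''_aJM\to0,\qquad 0\to F''_aJM\to JF_aM\to F'_aJM\to0.\tag{3}$$
Here the primes refer to the two factors of $L'$. These identifications, like (2) and adjunction, are natural. They therefore respect algebras of operators acting on the arguments.

**Pairs.** Put $\tau=1-(\xi_1-\xi_0)^2\in A[\xi_0,\xi_1]$. A *pair* $Y$ consists of complexes $Y_+,Y_-$ over $A[\xi_0,\xi_1]$ and chain maps $\varphi_\pm:Y_\pm\to Y_\mp$ whose two composites are both $\tau$. The basic example is the pair $T(y)$ of $\mathrm{GL}_n$-modules
$$T_+=E_0E_1K(y),\qquad T_-=E_1E_0K(y).$$
Here $\varphi_\pm$ are the restrictions of $\varphi$, and $\xi_a$ is whichever of $X_1,X_2$ belongs to $E_a$.

For a sign $\delta$, let $Y^\delta$ be the pair with both components equal to $Y_{-\delta}$, with $\varphi_\delta=1$ and $\varphi_{-\delta}=\tau$. There is a morphism $\kappa:Y\to Y^\delta$, given by $\varphi_\delta$ on $Y_\delta$ and by the identity on $Y_{-\delta}$. For a position $c$ of residue $a\in\{0,1\}$, define
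$$\Phi_{\delta,c}(Y)=\operatorname{Cone}\Big(Y\oplus Y^\delta\xrightarrow{\ (\kappa,\ c-\xi_a)\ }Y^\delta\Big)[-1].$$
This functor preserves quasi-isomorphisms.

## 2. ON THE EXTENSIONS BETWEEN WEYL MODULES

Let $G$ be simply connected of type $B_n$, $C_n$ or $D_n$. Write $x=\lambda+\rho$ and $y=\mu+\rho$ in the usual coordinates. In type $D$ we apply a diagram automorphism, if necessary, to arrange $y_n\ge0$. The Casimir operator shows that $|y|^2-|x|^2$, a unit multiple of $N$, annihilates all the Ext groups. So we assume $p\mid N$.

If $\alpha=e_i+e_j$ or $2e_i$, then $x$ arises from $y$ by two downward moves. They start at the positions $y_i,y_j$, or at $y_i,y_i-1$, respectively. Since $p\mid N$, the residues of these two positions have sum $1$. Hence they are adjacent only if they are $0$ and $1$, which is automatic for $\alpha=2e_i$.

When the residues are $0$ and $1$, call the positions $\eta_0\equiv0$ and $\eta_1\equiv1$, and take $\Gamma=\{0,1\}$. We construct a pair $Y(x,y)$ on which $\xi_a$ acts as the scalar $\eta_a$.

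Consider the lowest window in which $x$ and $y$ differ. Put $\delta=-$ if it contains one bead, and $\delta=+$ if it contains two. The initial pair $Y^0$ lies in degree $0$ and is defined as follows.

- *Separate moves.* If $x$ and $y$ also differ in a higher window, put $Y^0_\pm=A$, $\varphi_\delta=1$, $\varphi_{-\delta}=\tau$, and $\delta_0=\delta$.
- *Double move.* Otherwise put $Y^0_{-\delta}=A$, $Y^0_\delta=0$, and $\delta_0=-\delta$. In this case $\tau=0$.

Call a window *critical of sign $-$* if its content is $\circ\bullet\circ$, and *critical of sign $+$* if its content is $\bullet\circ\bullet$. List from the top down the critical windows lying below the window just considered. Let their signs be $\delta_1,\dots,\delta_r$, and let their top beads be at $c_1,\dots,c_r$. Set
$$Y(x,y)=\Phi_{\delta_r,c_r}\cdots\Phi_{\delta_1,c_1}(Y^0).$$
Its components are finite complexes of free $A$-modules.

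Finally, call $y$ *extreme* if $y_n=1$ in type $B$ or $C$, or if $(y_{n-1},y_n)=(1,0)$ in type $D$. If $y$ is not extreme, put $\varepsilon=+$ in types $B,C$ and $\varepsilon=-$ in type $D$. If $y$ is extreme, let $\varepsilon$ be the opposite sign.

**Theorem 2.1.** *Let $p$ be an odd prime dividing $N$.*

*(a) If $\alpha=e_i-e_j$, or if $\alpha=e_i+e_j$ and the residues of $y_i,y_j$ are not $0$ and $1$, then $(*)$ holds at $p$.*

*(b) If $\alpha=e_i$ in type $B$, then $(*)$ holds at $p$ when $y_n>\frac12$. All the Ext groups over $A$ vanish when $y_n=\frac12$.*

*(c) In all remaining cases, with $Y=Y(x,y)$,*
$$\operatorname{Ext}^k(K_\lambda,K_\mu)\simeq H^{k-1}(Y_\varepsilon/NY_\varepsilon)\quad\text{for every }k.$$

**Corollary 2.2.** *In case (c), let $\ell$ be the number of sign changes in $\delta_0,\dots,\delta_r$. Define polynomials by*
$$f_1=1,\qquad f_{k+1}=(1+z)f_k+f_{k-1},$$
*with $f_0=1$ for separate moves and $f_0=0$ for a double move. Put $Q=f_{\ell+1}$ if $\varepsilon=\delta_r$, and $Q=f_\ell$ otherwise. Then*
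$$\sum_k\dim\operatorname{Ext}^k_{G_{\mathbf F_p}}(K_\lambda,K_\mu)\,z^k=(1+z)\,Q(z).$$
*Over $A$, the number of cyclic summands of $\operatorname{Ext}^{k+1}(K_\lambda,K_\mu)$ is the coefficient of $z^k$ in $Q$. Formula $(*)$ holds at $p$ if and only if $Q=1$.*

*Proof.* Modulo $p$, both $\tau$ and $c-\xi_a$ vanish. Let $q_\pm$ be the Poincaré polynomials of the components of a pair mod $p$. Mod $p$ we have
$$\Phi_{\delta,c}(Y)=\operatorname{Cone}(\kappa)[-1]\oplus Y^\delta,$$
and the $(-\delta)$-component of the cone is acyclic. So $q_{-\delta}$ is unchanged, and the new $\varphi_\delta$ is surjective on cohomology.

If the old $\varphi_\delta$ was surjective on cohomology, then $q_\delta$ is unchanged too. If the old $\varphi_{-\delta}$ was surjective, then $\varphi_\delta$ was zero on cohomology, because $\varphi_\delta\varphi_{-\delta}=0$. In that case $q_\delta$ becomes $q_\delta+(1+z)q_{-\delta}$.

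Initially $\varphi_{\delta_0}$ is surjective and $(q_{\delta_0},q_{-\delta_0})=(f_1,f_0)$. By induction, $Q$ is the Poincaré polynomial of $Y_\varepsilon\otimes\mathbf F_p$. The two counts now follow from the Universal Coefficient Theorem. If $Q=1$, then $Y_\varepsilon\simeq A$, which gives $(*)$. The converse follows from the count of summands. ∎

*Remarks.* (1) In type $D_4$ take $\lambda=(p-2)(\omega_1+\omega_3+\omega_4)$, and let $\alpha=\omega_2$ be the highest root. Then $y=(2p,\,p+1,\,p-1,\,0)$ and $N=3p$. The complex $Y_-$ is $A^2\to A$ with matrix $(2p-p^2,\,-2p)$. Therefore
$$\operatorname{Ext}^1\simeq A/3p\oplus\mathbf Z/p,\qquad\operatorname{Ext}^2\simeq\mathbf Z/p.$$

(2) In type $C_{3k+1}$ take $\alpha=e_1+e_2$, with $y_1\equiv1$ and $y_2\equiv0$ each alone in its window. Place the other beads in $2k-1$ critical windows of signs $+,-,\dots,+$, centered at positive multiples of $p$. Then $Q=f_{2k}$. The modular Hom space has dimension $f_{2k}(0)$, which is the $(2k+1)$-st Fibonacci number. The integral Ext groups have $p$-torsion in every degree from $1$ to $2k$.

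We deduce Theorem 2.1 from three lemmas about $\mathrm{GL}_n$, which are proved in Section 3.

**Lemma A.** *(i) If $y=x+e_i$ and $y_i\equiv a$, then $\operatorname{RHom}(K(x),E_aK(y))\simeq A$.*

*(ii) Let $M$ be $w$-pure, and suppose that $E_aw\ne0$ is obtained by moving the bead at $c$, where $a\in\Gamma$. Let $\pi:E_aM\to\overline{E_aM}$ be the quotient by the Weyl factors with last window $E_aw$. Then $X-c=\iota\pi$ for a map $\iota:\overline{E_aM}\to E_aM$. This map induces an isomorphism on $\operatorname{RHom}(M_1,-)$ for every $w$-pure $M_1$.*

**Lemma B.** *Let $x$ arise from $y$ by two downward moves.*

*(i) If their residues are equal or nonadjacent, then $\operatorname{RHom}(K(x),V\otimes K(y))\simeq A$ for $V=S^2W^*$ and for $V=\Lambda^2W^*$.*

*(ii) If their residues are $0$ and $1$, then $\operatorname{RHom}(K(x),T(y))\simeq Y(x,y)$ as pairs. The summands of $S^2W^*\otimes K(y)$ and $\Lambda^2W^*\otimes K(y)$ linked to $x$ are isomorphic to $T_+$ and $T_-$ respectively, compatibly with $\sigma$.*

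**Lemma C.** *In Lemma B(ii), suppose that $x$ and $y$ have the same last window $\{1,0,-1\}$, with content $\bullet\circ\circ$ or $\bullet\bullet\circ$. Put $\delta=+$ in the first case and $\delta=-$ in the second. Then*
$$\operatorname{RHom}\big(K(x),\operatorname{coker}(\sigma|T_\delta)\big)\simeq\operatorname{RHom}\big(K(x),\operatorname{Cone}(\sigma|T_{-\delta})\big).$$

*Proof of Theorem 2.1.* Use (1) for the parabolic whose Levi subgroup $L$ has type $\mathrm{GL}_n$. For spin groups $L$ is a double cover of $\mathrm{GL}_n$, and we twist by a square root of the determinant when necessary.

Grade $M=K_\mu$ by level below its top part $M_0=K(y)$. It is generated by $M_0$, it is torsion free, and its $U$-invariants are $M_0$. For $\alpha=e_i-e_j$, formula (1) reduces the theorem to Kulkarni's.

For $\alpha=e_i+e_j$ or $2e_i$, put $V=S^2W^*$ in types $B,C$ and $V=\Lambda^2W^*$ in type $D$. Let $\sigma_V$ denote $\sigma$ acting on $V\otimes K(y)$. We claim that
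$$\operatorname{RHom}_G(K_\lambda,K_\mu)\simeq\operatorname{RHom}_L(K(x),\operatorname{coker}\sigma_V)[-1].\tag{4}$$

*Types $C$ and $D$.* Here $\alpha$ has level one and $\mathfrak u^-\simeq\mathfrak u^*\simeq V$. The level one part of $C^\bullet(U,M)$ is the injection $M_1\to V\otimes M_0$. Precompose it with the surjection $V\otimes M_0\to M_1$.

By the Casimir identity, the composite acts on a constituent $K(v)$ by $\frac12(|y|^2-|v|^2)$, up to a fixed unit. This is the eigenvalue of $\sigma$ on that constituent, and (4) follows.

*Type $B$.* In level one, the same calculation gives the cokernel of $X-\frac12$ on $W^*\otimes K(y)$. This operator is injective unless $y_n=\frac12$. Part (b) follows from Lemma A(i) when $y_n>\frac12$, and from Lemma A(ii) with $\Gamma=\{\frac12\}$ when $y_n=\frac12$.

The root $e_i+e_j$ has level two. Since $2$ is invertible, the reduced comultiplication $A[U]_2\to A[U]_1\otimes A[U]_1$ is bijective. So the level two complex reduces to the injection $M_2\to W^*\otimes M_1$. Precomposing with the surjection $W^*\otimes M_1\to M_2$ gives an endomorphism of $W^*\otimes M_1$.

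Put $u=X_1-\frac12$ and $v=X_2-\frac12$. For short root vectors we have $eff'm=[e,f]f'm+f[e,f']m$, and $[e_a,f_b]$ is a fixed unit times $E_{ab}$. So, up to a unit, our endomorphism is induced by the following operator on $W^*\otimes W^*\otimes M_0$:
$$\Theta=v+su=v(1+s)+1.$$
It is the identity on $\Lambda^2W^*\otimes M_0$, and $(1+s)\Theta=\sigma(1+s)$. If $y_n>\frac12$, then $M_1=W^*\otimes M_0$, and (4) follows.

If $y_n=\frac12$, then $M_1=(W^*\otimes M_0)/\ker u$, and $\sigma_V$ and $\Theta$ are injective. We have
$$u\Theta=\Theta'u,\qquad\Theta'=v+us=(1+s)v+1.$$
The operator $\Theta'$ acts as $\sigma$ on the submodule $S^2W^*\otimes M_0$, and as the identity on the quotient. So it suffices to show that $u:W^*\otimes M_1\to W^*\otimes W^*\otimes M_0$ induces an isomorphism on $\operatorname{RHom}_L(K(x),-)$.

If neither move has residue $\frac12$, then $u$ is invertible on the summands linked to $x$. Otherwise both moves have residue $\frac12$. In that case apply adjunction and Lemma A(ii), with $F_{1/2}K(x)$ as the first argument. This proves (4).

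*Conclusion.* By the eigenvalue formula, $\sigma_V$ is injective unless $y$ is extreme. When $y$ is extreme, its kernel is $K(y-2e_n)$ in types $B,C$ and $K(y-e_{n-1}-e_n)$ in type $D$. This kernel is linked to $x$ only in case (c).

Hence we may replace the cokernel in (4) by the cone, except when $y$ is extreme in case (c). In that situation dominance forces $x$ and $y$ to have the same last window, and Lemma C applies. On the complexes of Lemma B, $\sigma$ acts as $\frac12(|y|^2-|x|^2)$, a unit multiple of $N$. Parts (a) and (c) follow. ∎

We now turn to arbitrary type.

**Theorem 2.3.** *Let $G$ be any split reductive group and let $p$ be a good prime. Write $\alpha=\sum c_i\alpha_i$ in terms of the simple roots. If $\langle\mu,\alpha_i^\vee\rangle\ge c_i$ for every $i$, then $(*)$ holds at $p$.*

In Remark 1 above, only one of these inequalities fails, and it fails by one. So the hypothesis cannot simply be dropped.

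*Proof.* Let $B=TU$ be the positive Borel subgroup and let $S=S(\mathfrak g/\mathfrak b)$. Let $f_i\in S$ be the root vector of weight $-\alpha_i$, and let $t_i:U\to\mathbf G_a$ be the coordinate for $\alpha_i$. For $\gamma=\sum n_i\alpha_i$ put
$$f^\gamma=\prod f_i^{n_i},\qquad H_\gamma=H^*(B,S\otimes\gamma).$$

We claim that, for every positive root $\gamma$, the module $H_\gamma$ is free on two classes. One is $f^\gamma$, in degree $0$. The other is $t_if^{\gamma-\alpha_i}$, in degree $1$, for any $i$ in the support of $\gamma$.

The choice of $i$ changes the second class only by a unit. Indeed, the support is connected, and for adjacent $i,j$ the coboundary of $f_{\alpha_i+\alpha_j}f^{\gamma-\alpha_i-\alpha_j}$ relates the two classes. The structure constants involved are units because $p$ is good.

The claim is clear for simple $\gamma$. Otherwise choose $i$ with $r=\langle\gamma,\alpha_i^\vee\rangle\in\{1,2,3\}$, and let $P_i$ be the corresponding minimal parabolic. The cone of $f_i:H_{\gamma-\alpha_i}\to H_\gamma$ is computed by
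$$H^*\big(P_i,\ S(\mathfrak g/\mathfrak p_i)\otimes R\operatorname{Ind}_B^{P_i}\gamma\big).$$
If $r=1$, this vanishes. If $r=2$ or $3$, then
$$R\operatorname{Ind}\gamma\simeq R\operatorname{Ind}\big(\gamma-(r-1)\alpha_i\big)[-1].$$
The cone is then a shift of the cone of $f_i:H_{\gamma-r\alpha_i}\to H_{\gamma-(r-1)\alpha_i}$. By induction on height, that map takes generators to generators, so its cone vanishes. The claim follows.

By (1), our Ext groups are computed by $C^\bullet(U,K_\mu)_\lambda$, which involves only weights $\ge\lambda$ of $K_\mu$. In these weights the map $U(\mathfrak u)^-\to K_\mu$, from the enveloping algebra of the negative nilradical, is bijective. It is surjective because all $c_i<p$, and injective by the hypothesis on $\mu$. The PBW filtration therefore gives a spectral sequence starting from $H_\alpha$. Thus $\operatorname{Ext}^1$ is cyclic and the higher groups vanish. Also $\operatorname{Hom}=0$, since $\lambda\ne\mu$.

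It remains to find the order. By [AK, Proposition 4.9],
$$\prod_k|\operatorname{Ext}^k_{G_{\mathbf Z}}(K_\lambda,K_\mu)|^{(-1)^k}=\prod|m|^{(-1)^{l(w)}}.$$
The product on the right runs over triples $(\gamma,w,m)$ with $\gamma$ a positive root, $w\cdot\mu=\lambda-m\gamma$, and either $m<0$ or $m>\langle\lambda+\rho,\gamma^\vee\rangle$. The substitution $w\mapsto s_\gamma w$ exchanges these two ranges.

If $m<0$ and $w\ne1$, then $\lambda<w\cdot\mu\le s_i\cdot\mu$ for some $i$, contrary to the hypothesis. So the only triples are $(\alpha,1,-1)$ and $(\alpha,s_\alpha,N)$, and the product is $N^{-1}$. ∎

## 3. PROOFS OF LEMMAS A, B AND C

All three proofs proceed from the last window. We begin with two observations.

*Removing a noncritical window.* Suppose $x$ and $y$ have the same last window $w$.

If $E_aw=0$ for all $a\in\Gamma$, then (3) gives $J(E_aE_bK(y))=E_aE_bK(y')\boxtimes K(w)$ for $a,b\in\Gamma$. This is compatible with $X_1$, $X_2$ and $s$. By (2) and the Künneth formula, we may replace $(x,y)$ by $(x',y')$ in $\operatorname{RHom}(K(x),E_aE_bK(y))$.

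If $F_aw=0$ for all $a\in\Gamma$, use adjunction and argue in the same way with $F_bF_aK(x)$. Both reductions also apply to a single functor $E_a$. Inspection shows that one of them is available for every window except $\circ\bullet\circ$ and $\bullet\circ\bullet$.

*The flip.* Let $\{a,b\}=\{0,1\}$. Suppose the last window $w$ of $y$ has degree $d$ and $E_aw\ne0$. Then $E_bw=0$. We claim that
$$\varphi:\ J_{d-1}E_bE_aK(y)\longrightarrow J_{d-1}E_aE_bK(y)\quad\text{is an isomorphism.}\tag{5}$$

Both sides are $E_bK(y')\boxtimes K(E_aw)$. The source is identified with it by the injection in (3), and the target by the surjection in (3). Under these identifications, the component of $s$ from source to target is the flip $W'^*\otimes W''^*\to W''^*\otimes W'^*$. This component equals $\varphi(X_1-X_2)^{-1}$, which proves (5).

Now suppose that the last window $w$ of $x$ has degree $d$ and $F_aw\ne0$. The same argument with the second sequence in (3) shows that the intertwiner induces
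$$J_{d+1}F_aF_bK(x)\xrightarrow{\ \sim\ }J_{d+1}F_bF_aK(x).\tag{6}$$
Both sides here are $F_bK(x')\boxtimes K(F_aw)$.

*Proof of Lemma A.* (i) Take $\Gamma=\{a\}$. No window is critical, so we remove windows until the last one contains the move. Then $x$ has the smallest degree occurring in $E_aK(y)$, and the part of $JE_aK(y)$ in that degree is $JK(x)$. Apply (2).

(ii) Over $\mathbf Q_p$, the operator $X$ acts as $c$ on $\ker\pi$. This gives the factorization $X-c=\iota\pi$.

Let $d$ be the degree of $w$. Since $F_aw=0$, the module $F_aM_1$ is $w$-pure. Adjunction, (2) and (3) give
$$\operatorname{RHom}(M_1,E_aM)\simeq\operatorname{RHom}_{L'}(JM_1,E'_aJM).$$
This isomorphism is induced by taking weight spaces of degree $d$ and projecting from $(W^*\otimes M)_d$ to $W'^*\otimes M_d$. By (2), $\operatorname{RHom}(M_1,\overline{E_aM})$ is identified with the same complex.

Under these identifications, $\iota$ is induced by an endomorphism $\theta$ of $E'_aJM$ that is natural in $M$. It suffices to show that $\theta$ is invertible. Using a Weyl filtration, we may assume $M=K(v)$.

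Over $\mathbf Q_p$, the module $E'_aJK(v)$ is multiplicity free, with constituents indexed by weights $u=v-e_k$. We must show that the eigenvalue of $\theta$ on each constituent is a unit. Equivalently, $\iota$ must be bijective on $\operatorname{Hom}(K(u),-)$.

Both Hom groups are free of rank one. The module $\ker\pi$ is the Weyl module $K(v',E_aw)$, whose highest weight differs from $u$ by a root. By (i) and Kulkarni's theorem, the cokernel of $\pi$ on the Hom groups is
$$\operatorname{Ext}^1(K(u),\ker\pi)\simeq A/(v_k-c).$$
The composite $\iota\pi$ acts by $v_k-c\ne0$. Hence $\iota$ acts by a unit. ∎

*Proof of Lemma B.* Let $\Gamma$ be the set of residues of the two moves. By linkage, only the summands $E_aE_bK(y)$ for which $a,b$ are these two residues contribute.

(i) No window is critical, and the two moves occur in different windows. Remove windows until the last one contains a move. Then $x$ has the smallest degree occurring in the relevant summands of $E^2K(y)$.

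By (2), (3) and Lemma A(i), $\operatorname{RHom}(K(x),E^2K(y))$ is free and concentrated in degree $0$. The same holds for its symmetric and exterior summands. Each has rank one by Pieri's rule.

(ii) The diagonal components of $s$ on $T_\pm$ are $(X_1-X_2)^{-1}$. So the diagonal component of $1\pm s$ on $T_\pm$ is invertible. The maps
$$1\pm s:\ T_\pm\to(1\pm s)(T_+\oplus T_-)$$
are therefore split injections, and comparison of ranks shows that both are isomorphisms. This proves the last assertion.

We prove the first assertion by induction on the number of nonempty windows. Noncritical windows common to $x$ and $y$ can be removed. Three cases remain.

*Case 1: the last window contains both moves.* It changes either by $\bullet\circ\circ\to\circ\circ\bullet$ or by $\bullet\bullet\circ\to\circ\bullet\bullet$. The part of $JT(y)$ of smallest degree is $JK(x)$. It lies in $T_+$ in the first case and in $T_-$ in the second. By (2) we obtain $Y^0$.

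*Case 2: the last window contains one move.* Suppose first that the move is
$$\circ\bullet\circ\to\circ\circ\bullet\qquad\text{or}\qquad\bullet\circ\bullet\to\circ\bullet\bullet.$$
Then $x$ has the smallest degree occurring in $T(y)$. By (2), (5) and Lemma A(i), both components of $\operatorname{RHom}(K(x),T(y))$ are $A$. Moreover $\varphi_-$ is invertible for the first move, and $\varphi_+$ for the second.

The other possibilities are
$$\bullet\circ\circ\to\circ\bullet\circ\qquad\text{and}\qquad\bullet\bullet\circ\to\bullet\circ\bullet.$$
Now $y$ has the largest degree occurring in $F_0F_1K(x)\oplus F_1F_0K(x)$. Use adjunction and (6) in place of (5). Again both components are $A$, with $\varphi_-$ invertible for the first move and $\varphi_+$ for the second. In all four situations we obtain $Y^0$.

In Cases 1 and 2 the cohomology is free and lies in degree $0$. So the fact that $\xi_a$ acts as $\eta_a$ may be checked over $\mathbf Q_p$, where it is clear.

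*Case 3: the last window $w$ is common to $x$ and $y$ and is critical.* Let $\delta$ be its sign and $d$ its degree. Let its top bead be at $c$, of residue $a$, and let $b$ be the other residue. Then
$$T_\delta=E_bE_aK(y),\qquad T_{-\delta}=E_aE_bK(y).$$
The Weyl factors of both modules have degrees $d-1$ and $d$. Let $\pi:T\to\overline T$ be the quotient by those of degree $d-1$. By (3), $J\overline T=T(y')\boxtimes K(w)$ as pairs.

By (5), $\varphi_\delta$ induces an isomorphism between the two submodules of degree $d-1$. Indeed, they have equal rank and are generated by their parts of degree $d-1$. We therefore have an exact sequence of pairs
$$0\to T\xrightarrow{(\pi,\kappa)}\overline T\oplus T^\delta\xrightarrow{(\kappa,-\pi)}\overline T{}^{\,\delta}\to0.$$

Apply Lemma A(ii) to the $w$-pure module $E_bK(y)$. It gives a morphism of pairs $\iota:\overline T{}^{\,\delta}\to T^\delta$ that becomes an isomorphism under $\operatorname{RHom}(K(x),-)$, and $\pi\iota=\xi_a-c$. Substituting it into the sequence and using (2), we obtain
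$$\operatorname{RHom}(K(x),T(y))\simeq\Phi_{\delta,c}\big(\operatorname{RHom}(K(x'),T(y'))\big).$$
This completes the induction. ∎

*Proof of Lemma C.* Let $w$ be the last window and $d$ its degree. Put $a=1$ if $\delta=+$, put $a=0$ if $\delta=-$, and let $b$ be the other residue. The movable bead of $w$ is at position $a$. Write
$$T=T_\delta=E_bE_aK(y),\qquad T'=T_{-\delta}=E_aE_bK(y),$$
with maps $\varphi:T\to T'$ and $\varphi':T'\to T$. Let $\pi$ and $\pi'$ be the projections onto the $w$-pure quotients $\overline T$ and $\overline T'$.

The kernel of $\sigma$ on $T$ is its single Weyl factor of degree $d-2$. Let $\widetilde T$ be the quotient of $T$ by this factor. Then $\operatorname{coker}(\sigma|T)$ is represented by the complex $\widetilde T\to T$. The map $\varphi$ factors through $\widetilde T$, and (5) gives an exact sequence
$$0\to\widetilde T\xrightarrow{(\pi,\varphi)}\overline T\oplus T'\xrightarrow{(\overline\varphi,-\pi')}\overline T'\to0.$$

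Put $\zeta=\xi_a-a$. Lemma A(ii) gives factorizations $\zeta=\iota\pi$ on $T$ and $\zeta=\iota'\pi'$ on $T'$. Both $\iota$ and $\iota'$ become isomorphisms under $\operatorname{RHom}(K(x),-)$. For $\iota$ we use adjunction and the fact that $F_bK(x)$ is $w$-pure. Also $\iota'\overline\varphi=\varphi\iota$.

The operator $1+\xi_1-\xi_0$ is invertible on $T\oplus T'$, because $p$ is odd. Hence
$$\sigma=2\zeta+g\tau,\qquad g=\pm(1+\xi_1-\xi_0)^{-1},$$
for a suitable sign. By the exact sequence above, $\widetilde T\to T$ is quasi-isomorphic to
$$\overline T\oplus T'\xrightarrow{\begin{pmatrix}2\iota&g\varphi'\\ \overline\varphi&-\pi'\end{pmatrix}}T\oplus\overline T'.$$
Apply $\iota$ to the first summand of the source and $\iota'$ to the second summand of the target. Without changing $\operatorname{RHom}(K(x),-)$, this replaces the complex by
$$T\oplus T'\xrightarrow{\begin{pmatrix}2&g\varphi'\\ \varphi&-\zeta\end{pmatrix}}T\oplus T'.$$
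Eliminating the invertible entry $2$ leaves $-\zeta-\frac12g\tau=-\frac12\sigma$ on $T'$. This proves Lemma C and completes the proof of Theorem 2.1. ∎
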